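\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}
\algtext*{EndWhile}
\algtext*{EndIf}
\algtext*{EndFor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\rs}{rs}
\DeclareMathOperator{\up}{up}
\newcommand{\eps}{\varepsilon}

\title{Tight and Nearly Tight Bounds for Reachability-Preserving Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A reachability-preserving minor (RPM) of a digraph with $k$ terminals is a minor in which one terminal reaches another exactly when it does so in the input. Goranci, Henzinger and Peng constructed RPMs of size $O(k^3)$ for general digraphs and $O(k^2\log k)$ for planar digraphs, and proved a lower bound of $\Omega(k^2)$. We obtain the following results.

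(1) For general digraphs the worst-case size of an RPM is subcubic, yet its exponent is $3$. It is at most $k^3/2^{\Omega(\log^* k)}$ and at least $k^3/2^{O(\sqrt{\log k})}$. Up to a factor $O(\sqrt{\log k})$, it equals the extremal function of a one-sided variant of the Ruzsa--Szemer\'edi problem.

(2) Every planar digraph has an RPM of size $O(k^2)$, which is optimal. The same bound holds for digraphs excluding any fixed minor.
\end{abstract}

\section{Introduction}
Often only a few vertices of a large network, called \emph{terminals}, matter to its users. Vertex sparsification replaces such a network by a small one that looks the same from the terminals. For directed graphs, the most basic information to retain is which terminals reach which.

The transitive closure on the terminals retains this information, but it loses the structure of the input. For instance, it can turn a planar graph into a dense one. Goranci, Henzinger and Peng~\cite{GHP20} therefore required the sparsifier to be a minor of the input, and called it a \emph{reachability-preserving minor} (RPM). Its \emph{size} is its number of non-terminals. Let $f(k)$ be the least number such that every $k$-terminal digraph has an RPM of size at most $f(k)$. They proved that $f(k)=O(k^3)$, that size $O(k^2\log k)$ suffices for planar digraphs, and that a directed grid requires size $\Omega(k^2)$. To our knowledge these are still the best bounds. In this paper we determine the exponent for general digraphs and the order of magnitude for planar ones.

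\subsection{Our Results}
\paragraph*{General Digraphs.} Our first result improves the cubic upper bound and shows that no polynomial improvement is possible.

\begin{theorem}\label{thm:general}
Every $k$-terminal digraph has an RPM with at most $k^3/2^{\Omega(\log^*k)}$ vertices and edges, which can be found in polynomial time. For every large $k$, there is a $k$-terminal acyclic digraph all of whose RPMs have size at least $k^3/2^{O(\sqrt{\log k})}$.
\end{theorem}

Both bounds come from one extremal problem. Call a matching $(x_1,y_1),\dots,(x_D,y_D)$ in a bipartite graph \emph{triangular} if $(x_i,y_j)$ is a non-edge for all $i<j$. An induced matching satisfies this for all $i\ne j$. Let $\lambda(k)$ be the maximum of $ND^2$ over all bipartite graphs with $k$ vertices on each side whose edges can be partitioned into $N$ triangular matchings of size $D$.

\begin{theorem}\label{thm:char}
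We have $f(k)=\Omega(\lambda(k))$ and
\[
f(k)=O\big(\lambda(k)\log(2k^3/\lambda(k))\big)=O\big(\lambda(k)\sqrt{\log k}\big).
\]
\end{theorem}

\paragraph*{Planar and Minor-Free Digraphs.} Our second result removes the logarithm from the planar bound, and it applies well beyond planar graphs. A digraph is \emph{$K_r$-minor-free} if its underlying undirected graph is.

\begin{theorem}\label{thm:planar}
For every fixed $r$, every $K_r$-minor-free $k$-terminal digraph has an RPM with $O(k^2)$ vertices and edges. In particular, the worst-case size for planar digraphs is $\Theta(k^2)$.
\end{theorem}

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l}
Graph family & Upper Bound & Lower Bound\\ \hline\hline
General & $O(k^3)$~\cite{GHP20} & $\Omega(k^2)$~\cite{GHP20}\\ \hline
General & $k^3/2^{\Omega(\log^*k)}$~[\textbf{new}] & $k^3/2^{O(\sqrt{\log k})}$~[\textbf{new}]\\ \hline\hline
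Planar & $O(k^2\log k)$~\cite{GHP20} & $\Omega(k^2)$~\cite{GHP20}\\ \hline
Planar; $K_r$-minor-free, $r\ge5$ fixed & $O(k^2)$~[\textbf{new}] & $\Omega(k^2)$~\cite{GHP20}\\ \hline
\end{tabular}
\end{center}

\textbf{Remark.} We do not determine the exact order of $f(k)$, and there is a barrier to further progress on the upper bound. Let $\rs(k)$ be the largest number of edges in a bipartite graph with $k$ vertices on each side whose edges split into at most $k$ induced matchings. Estimating $\rs(k)$ is the $(6,3)$-problem of Ruzsa and Szemer\'edi~\cite{RSz78}. Theorem~\ref{thm:char} and Lemma~\ref{lem:basic}(a) give $f(k)=\Omega(\rs(k)^2/k)$. So a bound $f(k)\le k^3/2^{\omega(\log^*k)}$ would improve Fox's estimate $\rs(k)\le k^2/2^{\Omega(\log^*k)}$~\cite{Fox11}, which is the best we know of.

\subsection{Our Techniques}
The general upper bound starts, as in~\cite{GHP20}, from the idea of Abboud and Bodwin~\cite{AB18} that each edge of a minimal graph is \emph{owned} by a terminal pair that needs it. We choose the owners so that the pairs merging into any one path form a triangular matching. We then show that a dense graph cannot be partitioned into large triangular matchings, by adapting the entropy increment argument of Fox~\cite{Fox11}. Induced matchings were used earlier to bound distance preservers by Bodwin~\cite{Bod17}.

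For the lower bound we replace every matching by a directed grid. This is in the spirit of the obstacle products used for spanners~\cite{AB17}, and the analysis of a single grid follows~\cite{KNZ14,GHP20}. The difficulty is that contractions let one grid serve terminal pairs that belong to another. We limit this by attaching the grids to random copies of the terminals.

For planar and minor-free digraphs we use separators made of dipaths, following Thorup~\cite{Tho04} and Abraham and Gavoille~\cite{AG06}. We route the terminals to the separators with the path growth procedures of Bodwin and Le~\cite{BL25}. The saving comes from the order of insertion. The few separator dipaths that serve many terminals go in first, and all other paths are added from the top of the decomposition down. Each terminal is then charged only $O(k)$ times over all levels together.

\subsection{Related Work}
Krauthgamer, Nguyen and Zondiner~\cite{KNZ14} introduced distance-preserving minors of undirected graphs and proved bounds of $O(k^4)$ and $\Omega(k^2)$. Without the minor requirement, planar digraphs have reachability sparsifiers of near-linear size~\cite{Tho04,KKS05}. Karczmarz and W{\l}odarczyk~\cite{KW26} recently showed that $\Omega(k^2)$ vertices are needed as soon as the sparsifier must be planar. Hence Theorem~\ref{thm:planar} is optimal among all planar sparsifiers. Reachability-preserving \emph{subgraphs} are studied in~\cite{AB18,BHT23,BL25}.

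Triangular matchings are also known as uniquely restricted matchings~\cite{GHL01}. Our graphs differ from ordered Ruzsa--Szemer\'edi graphs~\cite{BG24}, where the order is on the matchings and not on the edges of each matching.

\section{Preliminaries}
Let $G$ be a digraph, possibly with parallel edges, with a set $K$ of $k$ terminals. Every vertex reaches itself. A \emph{minor} $H$ of $G$ is given by disjoint, weakly connected \emph{branch sets} $U_v\subseteq V(G)$ for $v\in V(H)$. We require $K\subseteq V(H)$ and $x\in U_x$ for all $x\in K$. Each edge $(u,v)$ of $H$ is a distinct edge of $G$ directed from $U_u$ to $U_v$. The minor is an RPM if $G$ and $H$ induce the same reachability relation on $K$.

As in~\cite{GHP20}, it suffices to prove upper bounds for directed acyclic graphs (DAGs). Contract the strongly connected components, make those that meet $K$ terminals, and take an RPM of this DAG. Split each component that meets $K$ into weakly connected sets with one terminal each, and extend this partition to the branch set of the component. After contracting the parts, the terminals of each component are strongly connected, and at most $2k$ edges in total keep them so. This gives an RPM of $G$ of the same size.

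A \emph{triangular system of order $k$} is a bipartite graph $B\subseteq X\times Y$ with $|X|=|Y|=k$, together with a partition of $B$ into triangular matchings. Deleting edges, or cutting a matching into subsequences, gives another triangular system. Let $\Lambda(k)$ be the maximum of $\sum_M|M|^2$ over all such systems, where $M$ ranges over the matchings. Clearly $k^2\le\lambda(k)\le\Lambda(k)\le k^3$.

\begin{lemma}\label{lem:basic}
\emph{(a)} If a triangular system of order $k$ has $m$ edges and at most $N$ matchings, then $\lambda(k)\ge m^2/(4N)$.
\emph{(b)} For $n\le k$, we have $\lambda(n)\ge (n/k)^4\lambda(k)/4$.
\emph{(c)} $\Lambda(k)=O(\lambda(k)\log(2k^3/\lambda(k)))$.
\emph{(d)} $\lambda(k)\ge k^3/2^{O(\sqrt{\log k})}$, and this bound is attained with induced matchings.
\end{lemma}
\begin{proof}
(a) Cut the matchings into pieces of size $\lceil m/(2N)\rceil$. Discarding the remainders loses at most $m/2$ edges.

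(b) Some $n$-subsets of $X$ and $Y$ span at least an $(n/k)^2$ fraction of the edges. Apply (a).

(c) Matchings of size at most $\lambda(k)/k^2$ contribute at most $\lambda(k)$. The other sizes fall into $O(\log(2k^3/\lambda(k)))$ ranges $[2^j,2^{j+1})$. Trimming the matchings in a range to size $2^j$ shows that the range contributes at most $4\lambda(k)$.

(d) This is the construction of~\cite{RSz78}. Let $n=\lfloor k/3\rfloor$. By Behrend~\cite{Beh46}, there is $A\subseteq[n]$ of size $n/2^{O(\sqrt{\log n})}$ with no three-term arithmetic progression. Take the $n$ disjoint matchings $\{(z+a,z+2a):a\in A\}$, $z\in[n]$. If $(z+a,z+2a')$ is an edge with $a,a'\in A$, then $2a'-a\in A$, so $a=a'$.
\end{proof}

\section{Reachability-Preserving Minors for General Digraphs}
In this section we prove the upper bounds in Theorems~\ref{thm:general} and~\ref{thm:char}. We first show that a simple reduction procedure leaves $O(\Lambda(k))$ edges, and then we bound $\Lambda(k)$.

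\subsection{An Upper Bound of $O(\Lambda(k))$}
\begin{algorithm}[H]
\caption{\textsc{Reduce} ($k$-terminal DAG $H$)}
\begin{algorithmic}[1]
\While{one of the following operations is possible, perform it}
\State Delete an edge whose removal does not change reachability among the terminals.
\State Delete a non-terminal of in-degree $0$.
\State Contract the edge entering a non-terminal of in-degree $1$.
\EndWhile
\State \Return $H$
\end{algorithmic}
\end{algorithm}

Each operation preserves acyclicity and reachability among the terminals. So \textsc{Reduce} returns an RPM in polynomial time. We call a DAG \emph{irreducible} if no operation applies.

\begin{theorem}\label{thm:irr}
An irreducible $k$-terminal DAG has at most $32\Lambda(k)$ edges.
\end{theorem}

Fix such a DAG, with $m$ edges. If $u$ reaches $v$, let $\Br(u,v)$ be the set of edges that lie on every dipath from $u$ to $v$. In a DAG a concatenation of dipaths is a dipath, which gives the following.

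\begin{fact}\label{fact:br}
\emph{(i)} If $u$ reaches $w$ and $w$ reaches $v$, then $\Br(u,v)\subseteq\Br(u,w)\cup\Br(w,v)$.
\emph{(ii)} If every dipath from $u$ to $v$ visits $w$ and then $w'$, then $\Br(w,w')\subseteq\Br(u,v)$.
\emph{(iii)} If $e,e'\in\Br(u,v)$ and $e$ precedes $e'$, then $e'\in\Br(w,v)$, where $w$ is the head of $e$.
\end{fact}

\paragraph*{Owners.} Every edge lies in $\Br(q)$ for some terminal pair $q$. Choose an inclusion-minimal set $P\subseteq K\times K$ such that the sets $\Br(q)$, $q\in P$, cover all edges. We view $P$ as a bipartite graph between two copies of $K$. Order $P$ greedily, always taking next a pair that covers the most edges not yet covered. The \emph{owner} of $e$ is the first pair $q$ with $e\in\Br(q)$. Let $w(q)$ be the number of edges owned by $q$. Then $w$ is positive, is non-increasing along the order, and sums to $m$.

The edges entering a vertex have distinct owners. Call the one with the earliest owner the \emph{leading} edge of that vertex, and the others \emph{side} edges. At most $m/2$ vertices have in-degree at least two, and only terminals have in-degree one. So there are at least $m/2-k$ side edges.

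\paragraph*{Final Edges.} For a terminal $t$, let $\Sigma_t(e)$ be the set of terminals $s$ that reach $t$ and satisfy $e\in\Br(s,t)$. Suppose $s\in\Sigma_t(e)\cap\Sigma_t(e')$, with $e$ preceding $e'$. Then $\Sigma_t(e)\subseteq\Sigma_t(e')$ by Fact~\ref{fact:br}(iii) and (ii). So for fixed $t$ these sets form a laminar family, and fewer than $2k$ distinct ones are non-empty.

Give an edge $e$ with owner $(s,t)$ the \emph{type} $(t,\Sigma_t(e))$. The type determines the owner, since the owner is the first pair of $P$ in $\Sigma_t(e)\times\{t\}$. Thus the edges of one type lie on a common dipath. Call the last of them \emph{final}. There are at most $2k^2$ final edges.

For $p\in P$, consider the non-final side edges that enter a vertex whose leading edge is owned by $p$. Their heads lie on every dipath for $p$. List these edges as $e_1,\dots,e_D$ in the order of their heads $b_1,\dots,b_D$, breaking ties arbitrarily. Let $q_i=(s_i,t_i)$ be the owner of $e_i$, and put $F_p=(q_1,\dots,q_D)$. Every $q_i$ comes after $p$ in the order of $P$.

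\begin{lemma}\label{lem:tri}
$F_p$ is a triangular matching in $P$.
\end{lemma}
\begin{proof}
Fix $i<j$. We first observe that
\begin{equation}\label{eq:star}
s_j\text{ does not reach the tail of }e_i .
\end{equation}
Otherwise we could go from $s_j$ through $e_i$, follow a dipath for $p$ from $b_i$ to $b_j$, and continue to $t_j$. This dipath enters $b_j$ by $e_i$ or by the leading edge, so it avoids $e_j\in\Br(q_j)$, a contradiction. In particular $s_i\neq s_j$. Similarly, $s_i$ is not the source of $p$, since that source reaches $b_i$ by the leading edge.

Suppose that $t_i=t_j=t$. As $e_i$ is not final, a later edge $e'$ has the same type. By Fact~\ref{fact:br},
\[
e'\in\Br(b_i,t)\subseteq\Br(b_i,b_j)\cup\Br(b_j,t)\subseteq\Br(p)\cup\Br(q_j).
\]
The owner $q_i$ of $e'$ comes after $p$, so $e'\notin\Br(p)$. Hence $s_j\in\Sigma_t(e')=\Sigma_t(e_i)$, contradicting~\eqref{eq:star}. Thus $t_i\ne t_j$.

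Finally, $s_i$ reaches $t_j$ through $b_i$ and $b_j$, and Fact~\ref{fact:br} gives
\[
\Br(s_i,t_j)\subseteq\Br(s_i,b_i)\cup\Br(b_i,b_j)\cup\Br(b_j,t_j)\subseteq\Br(q_i)\cup\Br(p)\cup\Br(q_j).
\]
We have shown that $(s_i,t_j)$ differs from $q_i$, $p$ and $q_j$. By the minimality of $P$, it is not in $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irr}]
Since $\Lambda(k)\ge k^2$, we may assume $m\ge12k^2$. Then $\sum_p|F_p|\ge m/2-k-2k^2\ge m/4$. Each side edge contributes to at most one $F_p$, so a pair $q$ lies in at most $w(q)$ of these matchings. Moreover, $q\in F_p$ implies $w(q)\le w(p)$.

We now make the matchings disjoint. Repeatedly pick the $F_p$ with the most uncovered pairs, output these pairs as a matching, and declare them covered. The output is a triangular system of order $k$. Let $d(q)$ be the size of the output matching that contains $q$. List the pairs of any $F_p$ in the order in which they are covered. When the $j$-th pair from the end is covered, $F_p$ still has at least $j$ uncovered pairs, so this pair has $d(q)\ge j$. Therefore $\sum_{q\in F_p}d(q)\ge|F_p|^2/2$. By the Cauchy--Schwarz inequality,
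\[
\Lambda(k)\ge\sum_q d(q)\ge\sum_p\sum_{q\in F_p}\frac{d(q)}{w(q)}\ge\sum_p\frac{|F_p|^2}{2w(p)}\ge\frac{\big(\sum_p|F_p|\big)^2}{2m}\ge\frac m{32}.\qedhere
\]
\end{proof}

Together with Lemma~\ref{lem:basic}(c) and (d), this proves the upper bounds in Theorem~\ref{thm:char}.

\subsection{An Improved Bound of $k^3/2^{\Omega(\log^*k)}$}
The usual reduction to the triangle removal lemma needs induced matchings, so we argue directly.

\begin{lemma}\label{lem:entropy}
Let $0<\eps\le1/2$. If a triangular system of order $k$ has at least $\eps k^2$ edges and each of its matchings has size at least $\eps k$, then $\log^*k=O(\log(1/\eps))$.
\end{lemma}
\begin{proof}
Let $e=(x,y)$ be a uniformly random edge of $B$. Let $M$ be its matching, and let $X_M\subseteq X$ and $Y_M\subseteq Y$ be the vertices covered by $M$. Given partitions of $X$ and of $Y$, let $A$ and $A'$ be the parts containing $x$ and $y$. Define the potential
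\[
\Phi=\mathbb E\left[\ln\frac{|B\cap(A\times A')|}{|A||A'|}+\ln\frac{|X_M\cap A|}{|A|}+\ln\frac{|Y_M\cap A'|}{|A'|}\right].
\]
We always have $\Phi\le0$, and the trivial partitions have $\Phi\ge3\ln\eps$.

\begin{claim}\label{clm:inc}
Partitions with at most $n\le\eps k/256$ parts each have refinements with at most $n\cdot2^{2^{15}n^2/\eps^2}$ parts each whose potential is larger by at least $2^{-17}$.
\end{claim}
\begin{proof}
Let $X_e$ be the set of vertices in $A$ covered by edges of $M$ before $e$. Let $Y_e$ be the set of vertices in $A'$ covered by edges of $M$ after $e$. Since $M$ is triangular, $X_e\times Y_e$ is disjoint from $B$. Put $a=\eps k/(16n)\ge16$, and call $e$ \emph{good} if
\[
|X_e|\ge|X_M\cap A|/8\ge a/8\qquad\text{and}\qquad|Y_e|\ge|Y_M\cap A'|/8\ge a/8 .
\]
We have $|X_M\cap A|<a$ with probability at most $na/(\eps k)=1/16$. Given $M$ and $A$ with $\sigma=|X_M\cap A|\ge a$, the number $|X_e|$ is uniform in $\{0,\dots,\sigma-1\}$. It is thus below $\sigma/8$ with probability at most $1/8+1/16$. The same holds for $Y$, so $e$ is good with probability at least $1/2$.

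Start with $Z=\emptyset$. While some good edge $e$ has less than half of $X_e\times Y_e$ in $Z$, add this product to $Z$. Each step adds at least $a^2/128$ pairs, so there are at most $2^{15}n^2/\eps^2$ steps. Refine the partitions by the sets $X_e$ and $Y_e$ that were used. Then $Z$ is a union of products of new parts, and $Z\cap B=\emptyset$.

We compare three pairs of distributions. In each case we record only which new parts contain the sampled vertices.
\begin{enumerate}\setlength\itemsep{0pt}
\item A uniform element of $B\cap(A\times A')$, against a uniform element of $A\times A'$.
\item A uniform element of $X_M\cap A$, against a uniform element of $A$.
\item A uniform element of $Y_M\cap A'$, against a uniform element of $A'$.
\end{enumerate}
Let $\delta_1,\delta_2,\delta_3$ be the three total variation distances. By the definition of $\Phi$, its increase is the expected sum of the three Kullback--Leibler divergences. By Pinsker's inequality, this is at least $2\,\mathbb E[\delta_1^2+\delta_2^2+\delta_3^2]$.

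Since $Z\cap B=\emptyset$, a uniform element of $A\times A'$ lies in $Z$ with probability at most $\delta_1$. Hence a uniform element of $(X_M\cap A)\times(Y_M\cap A')$ lies in $Z$ with probability at most $\delta_1+\delta_2+\delta_3$. If $e$ is good, the latter probability is at least $\frac12\cdot\frac1{64}$. So $\mathbb E[\delta_1+\delta_2+\delta_3]\ge2^{-8}$, and $\Phi$ increases by at least $\frac23\cdot2^{-16}>2^{-17}$.
\end{proof}

Let $n_0=1$ and $n_{i+1}=n_i2^{2^{15}n_i^2/\eps^2}$. The claim can be applied only $O(\log(1/\eps))$ times in a row, so $n_i>\eps k/256$ for some $i=O(\log(1/\eps))$. The numbers $m_i=2^{15}n_i/\eps$ satisfy $m_{i+1}\le m_i2^{m_i^2}\le2^{2^{m_i}}$. As $k<m_i$, we get $\log^*k\le2i+\log^*m_0=O(\log(1/\eps))$.
\end{proof}

Now take a system attaining $\Lambda(k)=\theta k^3$. Its matchings of size below $\theta k/2$ contribute at most $\theta k^3/2$. The remaining matchings therefore have at least $\theta k^2/2$ edges. Lemma~\ref{lem:entropy} with $\eps=\theta/2$ gives $\Lambda(k)\le k^3/2^{\Omega(\log^*k)}$. With Theorem~\ref{thm:irr}, this proves the first half of Theorem~\ref{thm:general}.

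\section{Reachability-Preserving Minors: Lower Bound for General DAGs}
In this section we turn triangular systems into hard instances. We treat induced matchings first, which suffices for Theorem~\ref{thm:general}, and then the general case.

\subsection{The Construction}
Fix a triangular system $B\subseteq X\times Y$ of order $n$ with $N$ matchings of size $D$, and an integer $c\ge2$. Each $q\in B$ receives \emph{labels} $\alpha_q\ne\alpha'_q$ and $\beta_q\ne\beta'_q$ from $[c]$, to be chosen later. Put
\[
J_q=\{(\alpha_q,\beta_q),\ (\alpha_q,\beta_q'),\ (\alpha'_q,\beta'_q)\}.
\]
Each $z\in X\cup Y$ has $c$ \emph{horizontal} copies $(z,1),\dots,(z,c)$, and likewise $c$ \emph{vertical} copies. These $4cn$ copies are the terminals of $G$.

For each matching $M$, add a $2D\times2D$ grid of new non-terminals, with edges directed rightwards and downwards. If $q=(x,y)$ is the $i$-th edge of $M$, then
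\begin{itemize}\setlength\itemsep{0pt}
\item row $2i-1$ is extended to a dipath from the horizontal copy $(x,\alpha_q)$ to the horizontal copy $(y,\beta_q)$;
\item row $2i$ is extended to a dipath from the horizontal copy $(x,\alpha'_q)$ to the horizontal copy $(y,\beta'_q)$.
\end{itemize}
Columns $2i-1$ and $2i$ are extended in the same way, using the vertical copies. Let $G_M$ be this grid together with its $8D$ distinct terminals. It is planar, with the terminals on the outer face. The digraph $G=\bigcup_MG_M$ is acyclic, and each terminal is a source or a sink.

\begin{claim}\label{clm:reach}
Let $q=(x,y)\in B$. A horizontal copy $(x,\alpha)$ reaches a horizontal copy $(y,\beta)$ in $G$ if and only if $(\alpha,\beta)\in J_q$. The same holds for vertical copies.
\end{claim}
\begin{proof}
A dipath between terminals stays in one $G_M$ and never moves up. So if $x$ lies on the $i$-th edge of $M$ and $y$ on the $j$-th, then $i\le j$. Since $M$ is triangular and $(x,y)\in B$, we have $i=j$, and hence $q\in M$. The two rows of $q$ realize exactly the pairs in $J_q$.
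\end{proof}

Let $H$ be any RPM of $G$. Let $H_M$ consist of the terminals of $G_M$, the non-terminals of $H$ whose branch sets lie in $G_M$, and the edges of $H$ that come from $G_M$. The grids are the components of $G-K$, and a branch set contains at most one terminal. Hence each non-terminal of $H$, with all its edges, lies in exactly one $H_M$. Also, $H_M$ is a minor of $G_M$, obtained by restricting the branch sets. We record two consequences.
\begin{itemize}\setlength\itemsep{0pt}
\item[(A)] A dipath of $H$ between two terminals has no terminal in its interior, and it lies in a single $H_M$. Indeed, no terminal of $G$ both reaches another terminal and is reached by one.
\item[(B)] Two dipaths of $H_M$ whose ends alternate around the outer face of $G_M$ share a vertex. Otherwise their branch sets would give disjoint connected subgraphs of $G_M$ joining alternating pairs.
\end{itemize}

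Let $Z_M\subseteq[2D]^2$ contain $(i,j)$ if, in $H_M$, the source of row $i$ reaches the sink of row $j$. Define $Z'_M$ in the same way for columns. Call $Z\subseteq[2D]^2$ \emph{closed} if
\[
i<i',\quad j<j',\quad (i,j'),(i',j)\in Z\qquad\Longrightarrow\qquad(i,j),(i',j')\in Z .
\]
By (B), both $Z_M$ and $Z'_M$ are closed. Call an edge $(x,y)\in M$ \emph{local} if no $H_{M'}$ with $M'\neq M$ has a dipath from a copy of $x$ to a copy of $y$ of the same kind (horizontal or vertical).

\begin{lemma}\label{lem:rigid}
If $M$ has $D_M$ local edges, then $H_M$ has at least $D_M^2$ non-terminals.
\end{lemma}
\begin{proof}
Suppose the $i$-th edge $q$ of $M$ is local. By (A), $Z_M$ contains $(2i-1,2i-1)$ and $(2i,2i)$. Let $P_i$ be a dipath in $H_M$ between the terminals of row $2i-1$.

Suppose that $P_i$ meets $P_{i'}$ for some local index $i'>i$. Then $(2i'-1,2i-1)\in Z_M$. Since also $(2i,2i)\in Z_M$, closedness gives $(2i,2i-1)\in Z_M$. This contradicts Claim~\ref{clm:reach}, because $(\alpha'_q,\beta_q)\notin J_q$.

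So we have $D_M$ vertex-disjoint horizontal dipaths in $H_M$. Symmetrically, we have $D_M$ vertex-disjoint vertical ones. By (B), each horizontal dipath meets each vertical one. This gives $D_M^2$ distinct vertices, and by (A) they are non-terminals.
\end{proof}

\subsection{A Warm-up: Induced Matchings}
Suppose that all matchings are induced, and take $c=2$ with arbitrary labels. If $(x,y)\in M$, then no other matching covers both $x$ and $y$, so every edge is local. By Lemma~\ref{lem:rigid}, every RPM of $G$ has size at least $ND^2$, while $G$ has only $8n$ terminals. Take $n=\lfloor k/8\rfloor$, use Lemma~\ref{lem:basic}(d), and pad with isolated terminals. This completes the proof of Theorem~\ref{thm:general}. A single perfect matching gives a planar $G$ and recovers the $\Omega(k^2)$ bound of~\cite{GHP20}.

\subsection{A Lower Bound of $\Omega(\lambda(k))$}
For triangular matchings, many grids may be attached to both ends of an edge. We show that with random labels most edges are still local.

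\begin{claim}\label{clm:count}
There are at most $2^{12D}$ closed subsets of $[2D]^2$.
\end{claim}
\begin{proof}
Let $I$ and $J$ be the projections of a closed set $Z$ to its two coordinates. For $i\in I$, let $l(i)$ and $u(i)$ be the least and the greatest $j$ with $(i,j)\in Z$. Closedness implies that $l$ and $u$ are non-decreasing. Now let $j\in J$ satisfy $l(i)<j<u(i)$, and choose $(i',j)\in Z$. Applying closedness with $(i,u(i))$ if $i'>i$, and with $(i,l(i))$ if $i'<i$, gives $(i,j)\in Z$. So $I,J,l,u$ determine $Z$. There are at most $2^{2D}$ choices for each set and $4^{2D}$ for each function.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:char}]
Let $c=2^{53}$ and $n=\lfloor k/(4c)\rfloor$, with $k$ large. Take a system with $ND^2=\lambda(n)$. Since $ND\le n^2$, Lemma~\ref{lem:basic}(d) gives $D>2\log_2n$. Choose the labels uniformly at random, independently for each $q\in B$. A fixed pair $(\alpha,\beta)$ then lies in $J_q$ with probability $3/c^2\le2^{-104}$.

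Fix $M$ and condition on the labels of its edges. Let $Z\subseteq[2D]^2$ and $q=(x,y)\in B\setminus M$. We say that $(i,j)\in Z$ \emph{hits} $q$ if row $i$ of $G_M$ starts at a copy $(x,\alpha)$ and row $j$ ends at a copy $(y,\beta)$. We call $Z$ \emph{legal for $M$} if $(\alpha,\beta)\in J_q$ for every such hit. Columns have the same labels as rows, so they lead to the same notions.

A fixed $Z$ that hits at least $D/8$ distinct edges is legal with probability at most $2^{-104D/8}=2^{-13D}$. Take a union bound over the closed sets and over the $N\le n^2<2^D$ matchings. By Claim~\ref{clm:count}, there is a choice of labels for which, for every $M$, every closed legal set hits fewer than $D/8$ edges. Fix these labels.

Let $H$ be any RPM of $G$. The sets $Z_M$ and $Z'_M$ are closed, and they are legal by Claim~\ref{clm:reach}. Every non-local edge is hit by one of these $2N$ sets. Thus $\sum_MD_M\ge\frac34ND$. By Lemma~\ref{lem:rigid} and convexity, $H$ has size at least $\frac9{16}ND^2$. By Lemma~\ref{lem:basic}(b), this is $\Omega(\lambda(k))$.
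\end{proof}

\section{Reachability-Preserving Minors for Planar and Minor-Free Digraphs}
In this section we prove Theorem~\ref{thm:planar}. We first build a hierarchy of separators made of dipaths, and then use it to find a subgraph with $O(k^2)$ merges.

\subsection{Basic Tools}
A \emph{root path} of a rooted tree is a path that starts at the root. The first lemma is the tree--cotree argument of Eppstein~\cite{Epp03}, as used in~\cite{DMW17}. We include the proof because we need it for arbitrary spanning trees.

\begin{lemma}\label{lem:surface}
Let $T$ be a rooted spanning tree of a connected graph of Euler genus at most $g$. Then the graph has a tree-decomposition in which each bag is a union of at most $2g+3$ root paths of $T$.
\end{lemma}
\begin{proof}
Take a cellular embedding of Euler genus at most $g$. Add edges, allowing parallel ones, until each face has at most three vertices. The duals of the edges outside $T$ contain a spanning tree $T^*$ on the faces. By Euler's formula, at most $g$ edges are used by neither tree. Let the bag of a face consist of the root paths to its vertices and to the ends of these leftover edges.

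Every edge lies in a bag. If a vertex $v$ is not in all bags, then no leftover edge touches the subtree $T_v$ below $v$, and $v$ is in the bags of exactly the faces that touch $T_v$. Walking once around $T_v$, we pass from face to face along edges of $T^*$, except once at the parent edge of $v$. So these faces form a subtree of $T^*$.
\end{proof}

For excluded minors we use the structure theorem of Robertson and Seymour, in the form stated in~\cite{DMW17}. The \emph{torso} of a bag is the subgraph it induces, with its intersection with each neighbouring bag made into a clique.

\begin{theorem}[\cite{RS03}]\label{thm:structure}
For every $r$ there is $\gamma$ such that every $K_r$-minor-free graph has a tree-decomposition in which each torso $\Gamma$ has the following form. For some set $A$ of at most $\gamma$ vertices, $\Gamma-A=\Gamma_0\cup\Gamma_1\cup\dots\cup\Gamma_p$ with $p\le\gamma$, where:
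\begin{enumerate}\setlength\itemsep{0pt}
\item $\Gamma_0$ is embedded in a surface of Euler genus at most $\gamma$, which contains $p$ disjoint discs whose interiors avoid $\Gamma_0$.
\item The \emph{vortices} $\Gamma_1,\dots,\Gamma_p$ are vertex-disjoint. The vertex set of $\Gamma_i$ meets that of $\Gamma_0$ exactly in the vertices $w_1,\dots,w_m$ that lie, in this order, on the boundary of the $i$-th disc.
\item Each vortex has a path-decomposition $(W_1,\dots,W_m)$ of width at most $\gamma$ with $w_j\in W_j$.
\end{enumerate}
\end{theorem}

The next lemma is a version of the path separators of~\cite{AG06} for arbitrary spanning trees. Its treatment of vortices follows~\cite{DMW17}.

\begin{lemma}\label{lem:sep}
For every $r$ there is $h$ with the following property. Let $C$ be a connected $K_r$-minor-free graph with $k_C$ terminals. Then there is a set $A$ of at most $h$ vertices such that, if a component $C'$ of $C-A$ has more than $k_C/2$ terminals, the following holds for some vertex $\rho$ of $C'$. Every spanning tree $T$ of $C'$ rooted at $\rho$ has at most $h$ root paths whose removal from $C'$ leaves components with at most $k_C/2$ terminals each.
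\end{lemma}
\begin{proof}
In any tree-decomposition, the removal of some bag leaves components with at most half of the terminals each. For planar graphs, Lemma~\ref{lem:surface} therefore gives the claim with $A=\emptyset$ and $h=3$.

In general, let $S$ be such a bag in the decomposition of Theorem~\ref{thm:structure}, with torso $\Gamma$ and set $A$. The set $S'=S\cap V(C')$ is non-empty, and we pick $\rho\in S'$. Given $T$, let $\up(v)$ be the nearest proper ancestor of $v\in S'\setminus\{\rho\}$ that lies in $S'$. The neighbourhood of each component of $C-S$ is a clique of $\Gamma$. Hence $v$ and $\up(v)$ are adjacent in $\Gamma$.

We build an auxiliary graph $\Gamma^+$. Start from the subgraph of $\Gamma_0$ induced by its vertices in $S'$ and all boundary vertices of the discs. In the $i$-th disc, draw the path $w_1\cdots w_m$ and a new vertex $z_i$ adjacent to all of its vertices. Add a vertex $z$ adjacent to every $z_i$, and also to $\rho$ if $\rho$ is a non-boundary vertex of $\Gamma_0$. The Euler genus of $\Gamma^+$ is at most $3\gamma+2$.

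Define a spanning tree of $\Gamma^+$ rooted at $z$ as follows. The neighbours of $z$ have parent $z$, and each boundary vertex has the corresponding $z_i$ as its parent. Every other vertex $v$ has parent $\up(v)$. Such a vertex $v$ lies in no vortex, so its edge to $\up(v)$ does belong to $\Gamma^+$. A root path of this tree contains at most one boundary vertex, and its other vertices in $S'$ lie on one root path of $T$.

Apply Lemma~\ref{lem:surface} to this tree. Add $W_j$ to every bag containing a boundary vertex $w_j$, and then delete all vertices outside $S'$. A vortex vertex lies in $W_j$ for an interval of indices $j$, and the corresponding vertices $w_j$ form a path in $\Gamma^+$. So the result is a tree-decomposition of $\Gamma[S']$. Each of its bags is covered by at most $h=(6\gamma+7)(\gamma+2)$ root paths of $T$.

Assign each terminal in $S'$ to a node whose bag contains it. Assign each component of $C'-S'$, with its terminals, to a node whose bag contains its neighbourhood in $S'$. Such a node exists because this neighbourhood is a clique of $\Gamma$. Choose a node at which every branch of the decomposition tree is assigned at most $k_C/2$ terminals, and remove its bag from $C'$. Each remaining component is either a component of $C-S$ or has all its terminals assigned to one branch. In both cases it has at most $k_C/2$ terminals.
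\end{proof}

\begin{lemma}[\cite{Tho04}]\label{lem:layers}
A weakly connected digraph with a given vertex $\rho$ has a spanning tree rooted at $\rho$ (ignoring directions) and a partition into layers $L_0,L_1,\dots$ with two properties. The ends of any dipath lie in equal or consecutive layers, and each root path meets each layer in a dipath or not at all.
\end{lemma}
\begin{proof}
Let $L_0$ be the set of vertices reachable from $\rho$, spanned by an out-tree. For odd $i$, let $L_i$ consist of the new vertices that reach an earlier layer, attached by an in-forest. For even $i>0$, let it consist of the new vertices reachable from an earlier layer, attached by an out-forest.
\end{proof}

\paragraph*{Pieces.} Let $G$ be a $K_r$-minor-free DAG. We define a hierarchy of induced subgraphs called \emph{pieces}. Each piece $C$ has a family $\mathcal Q(C)$ of vertex-disjoint dipaths, and we write $k_C$ for its number of terminals. The pieces of depth $0$ are the weak components of $G$ with at least two terminals. The children of $C$ are the weak components of $C-\bigcup\mathcal Q(C)$ with at least two terminals.

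If $C$ has even depth, $\mathcal Q(C)$ consists of the vertices of the set $A$ from Lemma~\ref{lem:sep}, as trivial dipaths. If a child $C'$ of this piece has at most $k_C/2$ terminals, put $\mathcal Q(C')=\emptyset$. Otherwise, apply Lemma~\ref{lem:sep} with the tree given by Lemma~\ref{lem:layers} for $C'$ and $\rho$. Split the union of the root paths into at most $h$ disjoint subpaths of root paths. Let $\mathcal Q(C')$ consist of their non-empty intersections with the layers.

For $Q\in\mathcal Q(C)$, let $K(Q)$ be the set of terminals of $C$ that, within $C$, reach a vertex of $Q$ or are reached from one. A terminal can belong to $K(Q)$ only for dipaths in three consecutive layers. So every piece $C$ of depth $j$ satisfies
\begin{equation}\label{eq:pieces}
k_C\le k\,2^{-\lfloor j/2\rfloor}\qquad\text{and}\qquad\sum_{Q\in\mathcal Q(C)}|K(Q)|\le3hk_C .
\end{equation}

\subsection{Our Construction}
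Call a dipath $Q$ of a piece of depth $j$ \emph{heavy} if $|K(Q)|>2^{j/4}$. Pieces of equal depth are disjoint. So by~\eqref{eq:pieces}, the number of heavy dipaths is at most $\sum_j3hk2^{-j/4}=O(hk)$. These dipaths are pairwise vertex-disjoint.

\paragraph*{Requests.} Let $s\neq t$ be terminals such that $s$ reaches $t$. Let $W$ be the union of all dipaths from $s$ to $t$ in $G$, and let $C$ be the deepest piece containing $W$. As $W$ is weakly connected and lies in no child of $C$, it meets some $Q\in\mathcal Q(C)$. Fix one such $Q$, and note that $s,t\in K(Q)$.

Let $\texttt{to}_s[Q]$ be the first vertex of $Q$ that $s$ reaches in $G$, and let $\texttt{from}_t[Q]$ be the last vertex of $Q$ that reaches $t$ in $G$. Since $W$ meets $Q$, the former equals or precedes the latter.
\begin{itemize}\setlength\itemsep{0pt}
\item If $Q$ is heavy, $C$ gets the \emph{request} $(s,\texttt{to}_s[Q])$ with \emph{sponsor} $s$, and the request $(\texttt{from}_t[Q],t)$ with sponsor $t$.
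\item Otherwise, $C$ gets the request $(s,t)$ with sponsor $s$.
\end{itemize}
Repeated requests are kept only once. Every dipath of $G$ that connects one of these requests lies in $W$, and hence in $C$.

In a piece $C$ of depth $j$, a heavy $Q$ gives at most $2|K(Q)|$ requests. Any other $Q$ gives at most $|K(Q)|^2\le2^{j/4}|K(Q)|$. By~\eqref{eq:pieces}, $C$ has $O(hk2^{-j/4})$ requests. Summing over the depths, we obtain:
\begin{equation}\label{eq:req}
\text{the pieces containing any fixed terminal have $O(hk)$ requests in total.}
\end{equation}

\begin{algorithm}[H]
\caption{\textsc{SparsifyMinorFree} ($k$-terminal DAG $G$)}
\begin{algorithmic}[1]
\State Let $H$ consist of the terminals and the heavy dipaths.
\For{each request $(u,v)$, in order of non-decreasing depth of its piece}
\If{its sponsor is $u$}
\State Set $w=v$.
\While{$w\ne u$}
\State Choose an edge $(w',w)$ of $G$ such that $u$ reaches $w'$ in $G$, preferring edges of $H$.
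\State Add this edge to $H$ if it is missing, and set $w=w'$.
\EndWhile
\Else
\State Proceed symmetrically, walking forwards from $u$ through vertices that reach $v$ in $G$.
\EndIf
\EndFor
\State \Return \textsc{Reduce}$(H)$
\end{algorithmic}
\end{algorithm}

Since $G$ is acyclic, each walk ends and traces a dipath that connects its request. Together with the heavy dipaths, these connect every reachable pair of terminals. So the output is an RPM of $G$.

\begin{lemma}\label{lem:excess}
Before the call to \textsc{Reduce}, we have $|E(H)|-|V(H)|=O(hk^2)$.
\end{lemma}
\begin{proof}
By a \emph{route} we mean a single terminal, a heavy dipath, or the dipath traced for a request. Between walks, $H$ is the union of the routes so far. Initially $|E(H)|-|V(H)|\le0$.

Consider a backward walk with sponsor $x$ for a piece $C$. Both its ends are already in $H$, and every new vertex is the head of exactly one new edge. So $|E(H)|-|V(H)|$ grows by the number of new edges whose head $w$ was in $H$ before the walk. Charge such an edge to $(x,R)$, where $R$ is an earlier route containing $w$.

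When this edge is added, no edge of $H$ enters $w$ from a vertex that $x$ reaches in $G$. Hence $w$ is the first vertex of $R$ that $x$ reaches in $G$. Afterwards $H$ does have such an edge entering $w$. Thus $(x,R)$ is charged at most once over all backward walks.

Suppose that $R$ was traced for a request of a piece $C''$. Then $w$ lies in both $C$ and $C''$, and $C''$ is no deeper than $C$. So $C''$ contains $C$, and in particular it contains $x$. By~\eqref{eq:req}, there are $O(hk)$ such routes for each $x$. There are also only $O(hk)$ terminals and heavy dipaths. The backward walks therefore contribute $O(hk^2)$ in total, and the forward walks are symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
The reduction to DAGs preserves $K_r$-minor-freeness, so we may run the algorithm above. Let $\mu(H)=\sum_v\max\{\deg_H^-(v)-1,0\}$. This equals $|E(H)|-|V(H)|$ plus the number of vertices of in-degree $0$. Before the call to \textsc{Reduce}, each such vertex is a terminal or the first vertex of a heavy dipath. So Lemma~\ref{lem:excess} gives $\mu(H)=O(hk^2)$.

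No operation of \textsc{Reduce} increases $\mu$, and in its output every non-terminal has in-degree at least two. The output thus has at most $\mu(H)$ non-terminals and at most $2\mu(H)+k$ edges. Both numbers are $O(k^2)$ for fixed $r$. Planar digraphs are $K_5$-minor-free, and the matching lower bound is that of~\cite{GHP20}.
\end{proof}

\end{document}
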